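\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[letterpaper,total={5.5in,8in}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the log-concavity criterion\\ for finite nonnegative linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of R.~Szwarc, L.~P.~Polzer recently proved that the finite orthogonal system with recurrence coefficients $1-d_i$, $(1-r)d_i$, $rd_i$, where $0<r\leq1$, has nonnegative linearization if the Newton coefficients of $(d_i)$ are log-concave without internal zeros. We give a short, self-contained proof of the full theorem. The generating polynomial of the linearization coefficients is split as $A+(z+w)B+C$. The recurrence becomes the identity $A=zw\,((1-r)B+rC)$, and repeated division by $z(1-z)$ shows that positivity passes from $A$ to $B$ and $C$. Induction on the degree completes the proof. The method also shows that Polzer's threshold $V_N$ is at least $3/2$, which settles the question whether it tends to~$1$.
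\end{abstract}

\section{Introduction}\label{sec:intro}

A finite system $R_0,\ldots,R_N$ of orthogonal polynomials is a basis of the functions on its $N+1$ support points. It has \emph{nonnegative linearization}, or \emph{property (P)}, if each product $R_iR_j$ has nonnegative coordinates in this basis.

Szwarc~\cite[\S5, Problem~2]{szwarc} asked for criteria that give property (P) for finite systems such as the Krawtchouk polynomials. Polzer~\cite{polzer} found one for recurrences $xR_i=a_iR_{i+1}+b_iR_i+c_iR_{i-1}$ with $a_i+b_i+c_i=1$ and $b_i/c_i$ constant. It is a condition on the \emph{profile} $d_i=b_i+c_i$, expressed through the \emph{Newton coefficients} $\nu_p=\Delta^pd_0$, where $\Delta d_i=d_{i+1}-d_i$.

\begin{mainthm}[Polzer; Theorem~\ref{thm:main} below]
Suppose that $0=d_0<d_1<\cdots<d_N=1$ and that $\nu_1,\ldots,\nu_N$ are nonnegative and log-concave without internal zeros. For each $0<r\leq1$, the system with $a_i=1-d_i$, $b_i=(1-r)d_i$ and $c_i=rd_i$ has property (P), with no restriction on the degree sum of the products.
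\end{mainthm}

The contribution of this paper is a simpler proof. Both proofs collect the coordinates of the products in a symmetric polynomial $K(z,w)$, the \emph{kernel}, and show that it has nonnegative coefficients in $S=z+w$ and $Z=zw$. In~\cite{polzer} these coefficients are shown to satisfy an alternating recurrence with three families of weights, and each negative term is then dominated by two-step lattice paths. We never derive that recurrence. Instead we split the kernel as $K=A+SB+C$ and prove two facts. The first is the identity
\[
A=Z\bigl((1-r)B+rC\bigr),
\]
by which positivity of $B$ and $C$ gives positivity of $A$ in higher degree. The second is that, within one degree, positivity of $A$ gives positivity of $SB$ and $C$. It involves neither $r$ nor orthogonal polynomials, and its proof compares only consecutive coefficients. Table~\ref{tab:compare} sets the two proofs side by side.

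\begin{table}[t]
\centering
\caption{The two proofs of Theorem~A.}\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.19\linewidth}>{\raggedright\arraybackslash}p{0.39\linewidth}>{\raggedright\arraybackslash}p{0.34\linewidth}@{}}
Step & In~\cite[\S3]{polzer} & Here\\\hline
Equation for the kernel & an alternating recurrence whose weights are three families of binomial sums & $A=Z((1-r)B+rC)$ (Lemma~\ref{lem:identity})\\
Log-concavity & a product inequality, followed by three estimates of binomial sums & a mediant lies between its two fractions (Lemma~\ref{lem:ratio})\\
Positivity & a matching of negative terms with paths, then an induction with an operator inequality & an induction on the single inequality \eqref{eq:claim} (Lemma~\ref{lem:transfer})
\end{tabular}
\end{table}

Sections~\ref{sec:setting} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:beyond}, which is not needed for Theorem~A, uses the same division to answer a question from~\cite[\S6]{polzer} about profiles that violate log-concavity.

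\emph{Related work.} The only earlier proof of Theorem~A that we know is the one in~\cite{polzer}. From it we take the kernel and its difference equation, the variables $S$ and $Z$ with formula \eqref{eq:monomial}, and the observation that log-concavity propagates through the difference table of the profile. All of these are proved again below. The last is a case of the classical fact that convolution preserves log-concavity; see~\cite{hoggar}. What is new is the splitting, the resulting form of the equation, and Lemma~\ref{lem:transfer}.

Treating linearization through a difference equation in two indices goes back to Askey~\cite{askey} and was developed by Szwarc~\cite{szwarc2003,szwarc}; Miclo~\cite{miclo} uses such an equation for finite birth and death chains. The Krawtchouk case $d_i=i/N$ of Theorem~A is classical~\cite{eagleson,dunkl}. Nonnegativity of the coefficients in $S$ and $Z$ is known in combinatorics as $\gamma$-positivity~\cite{athanasiadis}.

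\section{Setting}\label{sec:setting}

Fix $N\geq1$, a profile $0=d_0<d_1<\cdots<d_N=1$, and $0<r\leq1$. The polynomials $R_0,\ldots,R_N$ are given by $R_{-1}=0$, $R_0=1$ and
\begin{equation}\label{eq:rec}
xR_i=(1-d_i)R_{i+1}+(1-r)d_iR_i+rd_iR_{i-1}\qquad(0\leq i<N).
\end{equation}
Their orthogonality support $\Sigma$ is the set of $x$ at which \eqref{eq:rec} also holds for $i=N$, where the first term on the right is absent. This is the spectrum of the recurrence matrix. That matrix is similar to a real symmetric tridiagonal matrix with nonzero off-diagonal entries, so $\Sigma$ consists of $N+1$ real points. As $\deg R_i=i$, the $R_i$ form a basis of the functions on $\Sigma$, and we write
\[
R_iR_j=\sum_{k=0}^Ng(i,j;k)R_k\quad\text{on }\Sigma\qquad(0\leq i,j\leq N).
\]

Put $\nu_p=0$ for $p>N$, and extend the profile to all $i\geq0$ by Newton's formula $d_i=\sum_p\binom ip\nu_p$. The Newton coefficients are \emph{log-concave without internal zeros} if, for some $\kappa\geq1$,
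\[
\nu_1,\ldots,\nu_\kappa>0,\qquad \nu_p=0\quad(p>\kappa),\qquad \nu_p^2\geq\nu_{p-1}\nu_{p+1}\quad(p\geq2).
\]

A symmetric polynomial $K\in\mathbb R[z,w]$ is uniquely a polynomial in $S=z+w$ and $Z=zw$. We write $K\succeq0$ if the coefficients of the latter are nonnegative. Let $D$ be the linear operator with $D(z^iw^j)=d_iz^iw^j$. Since $d_{\ell+i}=(1+\Delta)^id_\ell$, the binomial theorem gives
\begin{equation}\label{eq:monomial}
D(S^hZ^\ell)=Z^\ell\sum_i\binom hiz^iw^{h-i}d_{\ell+i}=Z^\ell\,(S+z\Delta)^hd_\ell .
\end{equation}

\section{Log-concave profiles}\label{sec:proof}

\begin{theorem}[{Polzer~\cite[Theorem~3.1]{polzer}}]\label{thm:main}
If the Newton coefficients of the profile are log-concave without internal zeros, then $g(i,j;k)\geq0$ for all $0\leq i,j,k\leq N$.
\end{theorem}

\paragraph{The splitting.}
Every $G\in\mathbb R[z,w]$ is uniquely of the form $A+zB$ with $A$ and $B$ symmetric; indeed $B=(G(z,w)-G(w,z))/(z-w)$. Define the \emph{parts} of a symmetric polynomial $K$ to be the symmetric polynomials $A,B,C$ with
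\begin{equation}\label{eq:parts}
DK=A+zB,\qquad K=A+SB+C.
\end{equation}
Then $K-DK=C+wB$. The parts depend linearly on $K$, and if $K$ is homogeneous of degree $n$, so are $A$, $SB$ and $C$.

For example, with the Krawtchouk profile $d_i=i/N$ and $K=S^hZ^\ell$, the polynomials $A$, $SB$ and $C$ are the fractions $\ell/N$, $h/N$ and $(N-\ell-h)/N$ of~$K$.

\paragraph{The kernel identity.}
For $0\leq i,k\leq N$ put
\[
e_i=\prod_{j=0}^{i-1}\frac{1-d_j}{d_{j+1}}>0,\qquad
K_k(z,w)=\sum_{i,j=0}^Ne_ie_j\,g(i,j;k)\,z^iw^j.
\]
The kernel $K_k$ is symmetric, and $K_k(z,0)=e_kz^k$ because $R_0=1$.

\begin{lemma}\label{lem:identity}
For every profile, the parts of $K_k$ satisfy $A=Z\bigl((1-r)B+rC\bigr)$.
\end{lemma}
\begin{proof}
Let $F(z)=\sum_{i=0}^Ne_iR_iz^i$, with the $R_i$ regarded as functions on $\Sigma$. Then $K_k$ is the coefficient of $R_k$ in $F(z)F(w)$. Multiply \eqref{eq:rec} by $e_iz^i$ and sum over $0\leq i\leq N$. Using $(1-d_i)e_i=d_{i+1}e_{i+1}$ for $i<N$, together with $d_0=0$ and $d_N=1$, we get
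\[
xF=z^{-1}DF+(1-r)DF+rz(F-DF).
\]
Multiply by $ZF(w)$, which makes the left side symmetric in $z$ and $w$, and take the coefficient of $R_k$. It follows that
\[
w(A+zB)+(1-r)Z(A+zB)+rZz(C+wB)
\]
is symmetric. As $w=S-z$ and $zw=Z$, this expression is a symmetric polynomial plus $z\,[-A+(1-r)ZB+rZC]$. The bracket is itself symmetric, so it vanishes.
\end{proof}

\paragraph{The ratio inequality.}
For the rest of this section the hypothesis of Theorem~\ref{thm:main} is in force. The difference $\Delta^pd_\ell=\sum_i\binom\ell i\nu_{p+i}$ is zero for $p>\kappa$, and it is positive for $p\leq\kappa$ except for $d_0=0$. Put
\[
\rho_{\ell,p}=\frac{\Delta^{p+1}d_\ell}{\Delta^pd_\ell}\quad(0\leq p<\kappa),\qquad \rho_{\ell,p}=0\quad(p\geq\kappa),
\]
where $\rho_{0,0}=\infty$. Thus $\Delta^{p+1}d_\ell=\rho_{\ell,p}\Delta^pd_\ell$ whenever $(\ell,p)\neq(0,0)$.

\begin{lemma}\label{lem:ratio}
For $\ell\geq0$ and $j>p\geq0$ we have $\rho_{\ell,j}\leq\rho_{\ell+1,p}$.
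\end{lemma}
\begin{proof}
By log-concavity, $\rho_{0,p}$ is nonincreasing in $p$. Suppose that $\rho_{\ell,p}$ is nonincreasing in $p$. Then $\rho_{\ell,p}\geq\rho_{\ell+1,p}\geq\rho_{\ell,p+1}$, because for $p<\kappa$ the middle term
\[
\rho_{\ell+1,p}=\frac{\Delta^{p+1}d_\ell+\Delta^{p+2}d_\ell}{\Delta^pd_\ell+\Delta^{p+1}d_\ell}
\]
is the mediant of the outer two, and for $p\geq\kappa$ all three are zero. This gives the assertion for $\ell$ and shows that $\rho_{\ell+1,p}$ is nonincreasing in $p$.
\end{proof}

\paragraph{From $A$ to $B$ and $C$.}
The next lemma concerns an arbitrary homogeneous polynomial, not only the kernel.

\begin{lemma}\label{lem:transfer}
Let $K$ be symmetric and homogeneous, with $\deg_zK\leq N$ and $K(1,0)\geq0$, and let $A,B,C$ be its parts. If $A\succeq0$, then $B\succeq0$ and $C\succeq0$.
\end{lemma}
\begin{proof}
Write $K=\sum_\ell\gamma_\ell S^{n-2\ell}Z^\ell$, where $0\leq\ell\leq n/2$. We have $\gamma_0=K(1,0)\geq0$. Also $\gamma_\ell=0$ when $n-\ell>N$, since $\deg_zK=n-\ell$ for the least $\ell$ with $\gamma_\ell\neq0$. By homogeneity nothing is lost if we restrict the identities \eqref{eq:parts} to the line $S=1$, on which $Z=z(1-z)$. There \eqref{eq:monomial} gives
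\[
DK=\sum_\ell Z^\ell M_\ell(z),\qquad M_\ell(z)=\gamma_\ell\,(1+z\Delta)^{n-2\ell}d_\ell .
\]

\emph{Division.} Starting from $Q_0=0$, put $P_\ell=M_\ell-Q_\ell$ and define $Q_{\ell+1}$ by division with remainder:
\[
P_\ell(z)=P_\ell(0)+\bigl(P_\ell(1)-P_\ell(0)\bigr)z-Z\,Q_{\ell+1}(z).
\]
Inductively $\deg P_\ell\leq n-2\ell$, so the last quotient is zero. When we multiply by $Z^\ell$ and sum, the quotients cancel, leaving $DK=\sum_\ell Z^\ell\,[P_\ell(0)+(P_\ell(1)-P_\ell(0))z]$. The polynomials $Z^\ell$ and $zZ^\ell$ have distinct degrees in $z$, so comparison with \eqref{eq:parts} yields
\begin{equation}\label{eq:ABC}
A=\sum_\ell P_\ell(0)Z^\ell,\quad
B=\sum_\ell\bigl(P_\ell(1)-P_\ell(0)\bigr)Z^\ell,\quad
C=\sum_\ell\bigl(\gamma_\ell-P_\ell(1)\bigr)Z^\ell .
\end{equation}

Let a second subscript $p$ denote the coefficient of $z^p$. The identity $z^j=z-Z(1+z+\cdots+z^{j-2})$, for $j\geq2$, and the definition of $M_\ell$ give
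\begin{equation}\label{eq:coeff}
Q_{\ell+1,p}=\sum_{j\geq p+2}P_{\ell,j},\qquad
M_{\ell,p}=\gamma_\ell\binom{n-2\ell}p\Delta^pd_\ell .
\end{equation}
For $(\ell,p)\neq(0,0)$ put $s_{\ell,p}=\max(n-2\ell-p,0)\,\rho_{\ell,p}$. By \eqref{eq:coeff} and Lemma~\ref{lem:ratio},
\begin{equation}\label{eq:s}
(p+1)M_{\ell,p+1}=s_{\ell,p}M_{\ell,p},\qquad\text{and}\qquad
0\leq s_{\ell,j}\leq s_{\ell+1,p}\quad(j\geq p+2).
\end{equation}

\emph{The quotients are small.} We show by induction on $\ell\leq n/2$ that
\begin{equation}\label{eq:claim}
0\leq Q_{\ell,p}\leq\frac{M_{\ell,p}}{p+1}\qquad(p\geq0).
\end{equation}
This holds for $\ell=0$, since $Q_0=0$ and $\gamma_0\geq0$. Assume it for $\ell$, with $\ell+1\leq n/2$. Then $0\leq\frac j{j+1}M_{\ell,j}\leq P_{\ell,j}\leq M_{\ell,j}$ for all $j$, so $Q_{\ell+1,p}\geq0$ by \eqref{eq:coeff}. For $j\geq p+2$, \eqref{eq:s} gives
\[
(p+2)P_{\ell,j+1}\leq jM_{\ell,j+1}=s_{\ell,j}\,\frac j{j+1}M_{\ell,j}\leq s_{\ell+1,p}P_{\ell,j}.
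\]
Summing over these $j$, we get $(p+2)Q_{\ell+1,p+1}\leq s_{\ell+1,p}Q_{\ell+1,p}$. The upper bound in \eqref{eq:claim} for $\ell+1$ now follows by induction on $p$. For $p=0$ it says $P_{\ell+1}(0)\geq0$, which holds because $A\succeq0$. If it holds for $p$, then
\[
(p+2)Q_{\ell+1,p+1}\leq s_{\ell+1,p}\,\frac{M_{\ell+1,p}}{p+1}=M_{\ell+1,p+1}.
\]

\emph{Conclusion.} By \eqref{eq:claim}, the coefficients of $Q_\ell$, $P_\ell$ and $M_\ell$ are nonnegative. In particular $\gamma_\ell=M_{\ell,0}/d_\ell\geq0$ for $\ell\geq1$. Hence
\[
P_\ell(0)\leq P_\ell(1)\leq M_\ell(1)=\gamma_\ell d_{n-\ell}\leq\gamma_\ell,
\]
where the last step holds because $d_{n-\ell}\leq1$ whenever $\gamma_\ell\neq0$. By \eqref{eq:ABC}, $B\succeq0$ and $C\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$. Let $K^{(n)}$ be the homogeneous component of $K_k$ of degree $n$, and let $A^{(n)},B^{(n)},C^{(n)}$ be its parts, all zero for $n<0$. We have $\deg_zK^{(n)}\leq N$, and $K^{(n)}(1,0)\geq0$ because $K_k(z,0)=e_kz^k$. The terms of degree $n$ in Lemma~\ref{lem:identity} read
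\[
A^{(n)}=Z\bigl((1-r)B^{(n-1)}+rC^{(n-2)}\bigr).
\]
If the parts of all components of degree below $n$ are $\succeq0$, then $A^{(n)}\succeq0$, and Lemma~\ref{lem:transfer} gives $B^{(n)},C^{(n)}\succeq0$. By induction all parts are $\succeq0$. So $K_k=A+SB+C\succeq0$, and its coefficients $e_ie_j\,g(i,j;k)$ in $z$ and $w$ are nonnegative.
\end{proof}

\begin{remark}
The refinement in~\cite[Remark~3.5]{polzer} follows in the same way. Replace $1-r$ and $r$ in \eqref{eq:rec} by indeterminates $u$ and $v$, and compute over $\mathbb R[u,v]$ modulo the relation for $i=N$. Lemma~\ref{lem:identity} becomes $A=Z(uB+vC)$, and Lemma~\ref{lem:transfer} applies to the coefficient of each monomial in $u$ and $v$. Hence every $g(i,j;k)$ has nonnegative coefficients as a polynomial in $u$ and $v$.
\end{remark}

\section{Beyond log-concavity}\label{sec:beyond}

To test the sharpness of Theorem~A, Polzer~\cite[\S5]{polzer} considers the profiles
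\begin{equation}\label{eq:mixed}
d_i=\lambda\Bigl((1-\mu)\,i+\mu\,\frac{q^i-1}{q-1}\Bigr),\qquad 0<\mu<1,\quad q>1,
\end{equation}
with $\lambda$ fixed by $d_N=1$. For $N\geq3$ they miss log-concavity by the factor $\nu_1\nu_3/\nu_2^2=1/\mu$. The threshold $V_N$ is the infimum of $1/\mu$ over the profiles \eqref{eq:mixed} for which (P) fails at $r=1$, and~\cite[\S6]{polzer} asks whether $V_N\to1$. It does not. In the proof we replace $1/(p+1)$ in \eqref{eq:claim} by a constant $\frac12$, a device borrowed from the final induction of~\cite[\S3]{polzer}.

\begin{proposition}\label{prop:threshold}
If $\mu\geq2/3$, the profile \eqref{eq:mixed} gives property (P) for all $N\geq1$, $q>1$ and $0<r\leq1$. Hence $V_N\geq3/2$ for every $N$.
\end{proposition}
\begin{proof}
Here we define $d_i$ by \eqref{eq:mixed} also for $i>N$; this does not change $D$ on polynomials of degree at most $N$ in $z$. Put $\delta=q-1$. For $p\geq1$ we have $\Delta^pd_i\geq\lambda\mu q^i\delta^{p-1}$, with equality if $p\geq2$. Also $\delta d_i\leq\lambda q^i$, since $\delta i\leq q^i$. Therefore
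\begin{equation}\label{eq:mixed-diff}
\Delta^pd_i\geq\mu\delta^pd_i,\qquad \Delta^{p+j}d_i=\delta^p\Delta^jd_i\qquad(p\geq1,\ j\geq2).
\end{equation}

In Section~\ref{sec:proof}, log-concavity served only to prove \eqref{eq:claim}, and afterwards only the consequence $0\leq Q_{\ell,p}\leq M_{\ell,p}$ was used. We prove this consequence by induction on $\ell$, together with $Q_{\ell,p}\leq\frac12M_{\ell,p}$ for $p\geq2$. The case $\ell=0$ is as before. Assume these bounds for $\ell$, with $h=n-2\ell\geq2$. Then $Q_{\ell+1,p}\geq0$ by \eqref{eq:coeff}, and $A\succeq0$ gives
\[
M_{\ell+1,0}\geq Q_{\ell+1,0}\geq\frac12\sum_{j\geq2}M_{\ell,j}\geq0,
\]
so $\gamma_{\ell+1}\geq0$. For $p\geq1$ and $2\leq j\leq h$,
\[
\binom{h-2}p\binom hj\geq\binom{h-j}p\binom hj=\binom{p+j}j\binom h{p+j}\geq\binom{p+2}2\binom h{p+j}.
\]
With \eqref{eq:coeff} and \eqref{eq:mixed-diff} this gives
\begin{align*}
M_{\ell+1,p}&\geq\mu\delta^p\binom{h-2}pM_{\ell+1,0}\\
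&\geq\frac\mu2\binom{p+2}2\sum_{j\geq2}M_{\ell,p+j}\geq\frac13\binom{p+2}2Q_{\ell+1,p}.
\end{align*}
The factor $\frac13\binom{p+2}2$ is $1$ for $p=1$ and at least $2$ for $p\geq2$, which completes the induction.
\end{proof}

Proposition~\ref{prop:threshold} does not determine $V_N$. The problem in~\cite[\S6]{polzer} of describing all profiles that give property (P) for every $r$ also remains open.

\section*{AI-use disclosure and formalization}

The proofs and the text were produced by Claude, an AI model of Anthropic. Polzer~\cite{polzer} reports a Lean~4 verification of Theorem~A along the original proof. The proof given here and Proposition~\ref{prop:threshold} have not been formalized.

\end{document}
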